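\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\def\kk{{\pmb k}}
\def\m{\mathfrak m}
\def\fa{\mathfrak a}
\def\PP{\mathbb P}
\def\la{\langle}
\def\ra{\rangle}
\def\ann{\operatorname{ann}}
\def\Sym{\operatorname{Sym}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[Gorenstein algebras which are not doublings]{Artinian Gorenstein algebras of embedding dimension four which are not generalized sums of linked ideals.}
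\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a power series ring in four variables over an infinite field, and let $I$ define an Artinian Gorenstein quotient of $R$. The ideal $I$ is a doubling, or a generalized sum of linked ideals, if it contains a perfect ideal $J$ of grade three for which $I/J$ is the canonical module of $R/J$. Graded algebras of embedding dimension four and socle degree three are known to be doublings.

We prove that if the socle degree is even and at least six, and the leading form of the Macaulay inverse system is general, then $I$ is not a doubling of any ideal, homogeneous or not. The characteristic is arbitrary, and the bound six cannot be lowered.

In characteristic zero and large socle degree, we prove that a generic $I$ does not become a homogeneous doubling when forms of a common degree are substituted for the variables. We also prove that the submaximal minors of a generic square matrix of size at least three do not generate a doubling.
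\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Fix an infinite field $\kk$ and a four-dimensional vector space $U$ over $\kk$. Write $P$ for $\Sym_\bullet U$, $R$ for the completion of $P$ at the origin, and $D_i$ for $\Hom_\kk(P_i,\kk)$. A Gorenstein ideal $I$ of grade four is a \emph{doubling} of an ideal $J\subset I$ if $J$ is perfect of grade three and $I/J$ is the canonical module of the quotient by $J$. A resolution for $I$ can then be assembled from a resolution for $J$ and its dual. Hypersurface sections of Pfaffian ideals are doublings, and so are sums of geometrically linked perfect ideals; see \cite{PS,KM,U}.

Macias Marques, Veliche, and Weyman \cite{MVW} prove that every graded Artinian Gorenstein algebra of embedding dimension four and socle degree three over an algebraically closed field of characteristic zero is a doubling. El Khoury and Kustin \cite{EK} remove the hypothesis on the field; their name for a doubling is a generalized sum of linked ideals. In socle degree four, \cite{KKRSSY} obtains doublings for most of the Betti strata. Doubling also supplies many of the known models of Gorenstein ideals of grade four \cite{La,CLW,GNW}.

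These results raise the question of whether every Gorenstein ideal of grade four is a doubling. A positive answer would reduce the structure problem in grade four to a problem about perfect ideals of grade three.

For homogeneous $J$, this is a question about finite subschemes of $\PP^3$, of the kind studied in \cite{Bo,IK}. It is known that not every graded Artinian Gorenstein algebra is a homogeneous doubling \cite[Ex.~2.19]{KKRSSY}. For a general algebra of embedding dimension four, the Hilbert function bounds the multiplicity of $P/J$, and a count of parameters decides the matter. We record this count in Proposition~\ref{graded} and claim no novelty for it.

The count does not apply to an arbitrary $J$. In that case $R/J$ is a curve singularity whose tangent cone need not be Cohen--Macaulay, and there is no evident bound on its multiplicity. We know of no earlier example in grade four for which all such $J$ have been excluded. Our main result excludes them.

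\begin{theorem}\label{main}
For each $n\ge 3$ there is a nonempty Zariski open subset $\mathcal O$ of $D_{2n}$ with the following property. If $\Phi=\Phi_{2n}+\dots+\Phi_0$, with $\Phi_i\in D_i$ and $\Phi_{2n}\in\mathcal O$, then $\ann_R\Phi$ is not a doubling of any ideal of $R$.
\end{theorem}

In particular, a general Gorenstein ideal with a Gorenstein-linear resolution, in four variables and generated in degree at least four, is not a sum of geometrically linked perfect ideals. No deformation of such an ideal is a doubling either (Corollary~\ref{deform}). The bound $n\ge 3$ is sharp, because general forms of degrees two and four give doublings.

The proof has three ingredients. First, a doubling carries a residue pairing, and this pairing forces a commutation identity on the initial forms of $J$ (Proposition~\ref{commute}). The identity is akin to the expressions that define the matrix $\operatorname{SM}$ of \cite{EK} and to the commutation conditions of \cite{BCMT}. Second, for general $\Phi_{2n}$, the identity allows the initial forms of degree $n+1$ to have only finitely many common zeros (Section~\ref{curves}). Third, the identity and a self-duality modulo a linear form bound the multiplicity of $R/J$ (Theorem~\ref{bound}). The bound places $\Phi_{2n}$ on a proper secant variety.

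The last two sections contain complementary results. Theorem~\ref{subst} shows that, in characteristic zero and socle degree at least $23$, the failure of homogeneous doubling survives every substitution of forms of a common degree for the variables. Theorem~\ref{minors} gives explicit prime ideals of grade four which are not doublings; the smallest has nine generators.

Two cases are left open. We do not exclude inhomogeneous $J$ when the socle degree is odd and at least eleven, and we do not exclude inhomogeneous $J$ in Theorem~\ref{subst}.

\section{Notation, conventions, and preliminary results.}

\begin{convention}
The maximal ideal of $R$ is $\m$, and $\ell$ denotes length. An element of $D=\bigoplus_i D_i$ is viewed as a functional on $R$. The module structure of $D$ is $(f\nu)(g)=\nu(fg)$. If $\Phi\in D$ has degree $s$, then $R/\ann\Phi$ is Artinian Gorenstein of socle degree $s$.

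For $a\in U^*$, the element $a^{(i)}\in D_i$ is evaluation at $a$. Thus $xa^{(i+1)}=x(a)a^{(i)}$ for $x\in U$. For nonzero $x\in U$, put $D_i^x=\{\nu\in D_i\mid x\nu=0\}$. This space is dual to $(P/xP)_i$ and has dimension $\binom{i+2}2$.
\end{convention}

\begin{definition}\label{doubling}
Let $I$ be a Gorenstein ideal of grade four in a regular ring $S$. Then $I$ is a \emph{doubling} of $J\subset I$ if $J$ is perfect of grade three and $I/J\cong\Ext^3_S(S/J,S)$. The doubling is \emph{homogeneous} if $S$, $I$, and $J$ are graded and the isomorphism is homogeneous of some degree.
\end{definition}

A doubling remains a doubling after localization at a prime containing $I$, after completion, and after extension of the field. It therefore suffices to prove our negative results over the algebraic closure of $\kk$. \emph{From now on $\kk$ is algebraically closed.}

\begin{chunk}\label{secant}
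Let $\Sigma_{s,e}\subset D_s$ be the closure of the set of sums $a_1^{(s)}+\dots+a_e^{(s)}$. Its dimension is at most $4e$, and its formation commutes with field extension.

Let $Y\subset\PP^3$ be a finite Gorenstein scheme of length $e$ over an algebraically closed field. We use two consequences of the structure theorem of \cite{BE77}.
\begin{enumerate}[\rm(a)]
\item The scheme $Y$ is a flat limit of sets of $e$ distinct points \cite{Kl}. This holds in every characteristic: locally, one perturbs the alternating matrix which defines $Y$ by a general alternating matrix with entries of degree at most one. Hence each functional on $P_s$ which factors through $H^0(\mathcal O_Y(s))$ lies in $\Sigma_{s,e}$.
\item The scheme defined by the square of the ideal sheaf of $Y$ has length $4e$ \cite{He}.
\end{enumerate}
\end{chunk}

\begin{data}\label{even}
Let $n\ge3$ and let $\Phi\in D$ have degree $2n$ and leading form $\Phi_{2n}$. Assume that
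$$p:P_n\to D_n,\qquad p(f)=f\Phi_{2n},$$
is an isomorphism. Define a nondegenerate symmetric bilinear form on $D_n$ by
$$\la\nu,\nu'\ra=\nu(p^{-1}\nu')=\Phi_{2n}\big(p^{-1}\nu\cdot p^{-1}\nu'\big).$$
\end{data}

\begin{observation}\label{elem}
Assume Data~{\rm\ref{even}} and put $I=\ann\Phi$.
\begin{enumerate}[\rm(a)]
\item Each $\nu\in D$ of degree at most $n$ equals $w\Phi$ for some $w\in\m^n$. If $\nu\in D_n$, then the component of $w$ in degree $n$ is $p^{-1}\nu$.
\item $I\subset\m^{n+1}$.
\item $I+xR=\m^{n+1}+xR$ for every nonzero $x\in U$.
\end{enumerate}
\end{observation}

\begin{proof}
Consider the map $P_j\to D_{2n-j}$ which sends $f$ to $f\Phi_{2n}$. It is injective for $j\le n$, since $p$ is injective and $P$ is a domain. Apply this to initial forms to obtain (b). By duality the map is surjective for $n\le j\le 2n$, and (a) follows by induction on the degree of $\nu$.

If $f\in\m^{n+1}$, then $f\Phi$ has degree at most $n-1$. So $f\Phi=x\nu$ for some $\nu$ of degree at most $n$. Write $\nu=w\Phi$. Then $f-xw\in I$, which proves (c).
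\end{proof}

\section{The residue pairing of a doubling.}

\begin{data}\label{dbl}
Let $\Phi\in D$ have degree $s$ and leading form $\Phi_s$. Assume that $I=\ann_R\Phi$ is a doubling of $J$. Put $B=R/J$ and $\omega=I/J$, and let $Q$ be the total quotient ring of $B$.
\end{data}

The ring $B$ is Cohen--Macaulay of dimension one. Its canonical module $\omega$ is an ideal of finite colength. Hence $Q$ is Gorenstein, $\omega:_Q\omega=B$, and $Q/\omega=H^1_\m(\omega)$ is the injective hull of $\kk$ over $B$; see \cite[Ch.~3]{BH}.

\begin{lemma}\label{rho}
Assume Data~{\rm\ref{dbl}}. There is a $\kk$-linear map $\rho:Q\to\kk$ whose restriction to $B$ is induced by $\Phi$ and which has the following properties.
\begin{enumerate}[\rm(a)]
\item For $q\in Q$, one has $\rho(qB)=0$ if and only if $q\in\omega$. Also, $\rho(q\omega)=0$ if and only if $q\in B$.
\item If $\nu\in D$ vanishes on $J$, then there is $b\in Q$ with $\nu(f)=\rho(bf)$ for all $f\in R$.
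\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\Phi$ from $B/\omega$ to a linear functional $\rho$ on $Q/\omega$. The socle of $B/\omega$ is the socle of $Q/\omega$, and $\Phi$ does not vanish on it. Thus $\rho$ does not vanish on any nonzero submodule of $Q/\omega$. Assertion (a) follows, since $\omega:_Q\omega=B$.

For each $j$, the map $b\mapsto\rho(b\,\cdot\,)$ embeds $0:_{Q/\omega}\m^j$ into $\Hom_\kk(B/\m^jB,\kk)$. These spaces have the same dimension by Matlis duality. This proves (b).
\end{proof}

\begin{lemma}\label{limit}
Assume Data~{\rm\ref{dbl}}. If $x\in U$ is regular on $B$ and $e=\ell(B/xB)$, then $\Phi_s\in\Sigma_{s,e}$.
\end{lemma}

\begin{proof}
Let $\tau$ be the image of $x$ in $B$, and put $K=\kk((\tau))$. Then $B$ is free of rank $e$ over $\kk[[\tau]]$, and $Q=B\otimes_{\kk[[\tau]]}K$. Define $T:Q\to K$ by
$$T(q)=\sum_{i\in\mathbb Z}\rho(\tau^iq)\,\tau^{-i-1}.$$
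This is a Laurent series, because $\tau^iq\in\omega$ for large $i$. One has $T(\tau q)=\tau T(q)$ and $T(\omega)\subset\kk[[\tau]]$, so $T$ is $K$-linear.

The natural $K$-algebra map $K\otimes_\kk P\to Q$ is surjective and sends $x$ to the unit $\tau$ of $K$. It identifies $\operatorname{Spec}Q$ with a Gorenstein subscheme $Y\subset\PP^3_K$ of length $e$. Define the functional $\Psi$ on $K\otimes_\kk P_s$ by $\Psi(f)=\tau T(f)$. It factors through $H^0(\mathcal O_Y(s))$. By \ref{secant}(a), applied over the algebraic closure of $K$, every polynomial which vanishes on $\Sigma_{s,e}$ vanishes at $\Psi$.

If $f\in P_s$ and $i>0$, then $\rho(\tau^if)=\Phi(x^if)=0$. Therefore $\Psi(f)$ is a power series in $\tau$ with constant term $\Phi_s(f)$. Set $\tau=0$ to finish the proof.
\end{proof}

Now assume both Data~\ref{even} and Data~\ref{dbl}. Then $J\subset\m^{n+1}$. Let $\fa$ be the ideal of $P$ generated by the components in degree $n+1$ of the elements of $J$, and put
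$$\Xi=\{\xi\in D_{n+1}\mid \xi(\fa_{n+1})=0\}.$$

\begin{proposition}\label{commute}
Assume Data~{\rm\ref{even}} and~{\rm\ref{dbl}}. For all $\xi,\xi'\in\Xi$ and $x,x'\in U$,
$$\la x\xi,x'\xi'\ra=\la x'\xi,x\xi'\ra.$$
\end{proposition}

\begin{proof}
The functionals $\xi$ and $\xi'$ vanish on $J$. Let $b$ and $b'$ in $Q$ represent them, as in Lemma~\ref{rho}(b). Use Observation~\ref{elem}(a) to choose $w,w'\in\m^n$ with $w\Phi=x\xi$ and $w'\Phi=x'\xi'$.

For every $f\in R$ we have $\rho(xbf)=\xi(xf)=\rho(wf)$. Hence $xb-w\in\omega$ by Lemma~\ref{rho}(a). Likewise $x'b'-w'\in\omega$. It follows that
$$\rho(xx'bb')=\Phi(ww')=\la x\xi,x'\xi'\ra .$$
The left side is unchanged when $x$ and $x'$ are exchanged.
\end{proof}

\section{Isotropic curves.}\label{curves}

In the setting of Data~\ref{even}, call an irreducible curve $\mathcal C\subset\PP^3$ \emph{isotropic} for $\Phi_{2n}$ if $\la a^{(n)},a'^{(n)}\ra=0$ for all points $a$ and $a'$ of $\mathcal C$.

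\begin{observation}\label{finite}
Assume Data~{\rm\ref{even}} and~{\rm\ref{dbl}}. If $\Phi_{2n}$ has no isotropic curve, then $\fa$ has only finitely many zeros in $\PP^3$.
\end{observation}

\begin{proof}
If $a$ and $a'$ are zeros of $\fa$, then $a^{(n+1)}$ and $a'^{(n+1)}$ lie in $\Xi$. Proposition~\ref{commute} gives
$$\big(x(a)x'(a')-x'(a)x(a')\big)\,\la a^{(n)},a'^{(n)}\ra=0\qquad\text{for all }x,x'\in U.$$
So $\la a^{(n)},a'^{(n)}\ra=0$ when the two points are distinct. By continuity, every irreducible curve of zeros of $\fa$ is isotropic.
\end{proof}

The first half of the next proof is Castelnuovo's classical bound for the number of quadrics through a variety.

\begin{lemma}\label{square}
Let $n\ge3$ and let $W\subset P_n$ be a subspace of dimension $n+1$. Then either $\dim W^2\ge 2n+3$, or $W=\Sym_nL$ for a two-dimensional subspace $L$ of $U$.
\end{lemma}

\begin{proof}
For the moment let $W\subset P_n$ have any dimension $m\ge 2$. Let $X\subset\PP^{m-1}$ be the closure of the image of the rational map given by $W$, and put $r=\dim X$. We claim that
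$$\dim W^2\ge (r+1)m-\tbinom{r+1}2.$$
Equality holds if $m=r+1$. Otherwise, choose a smooth point $q\in X$ which is not a vertex of $X$, and let $W'\subset W$ consist of the elements vanishing at $q$. Projection from $q$ preserves the dimension of $X$. The space $W^2$ maps onto $\mathcal O_{X,q}/\m_q^2$, and $W'^2$ maps to zero. Thus $\dim W^2\ge\dim W'^2+r+1$, and the claim follows by induction on $m$.

Take $m=n+1$. If $r$ is $2$ or $3$, then $\dim W^2\ge 3n\ge 2n+3$.

Suppose that $r=1$. A subfield of transcendence degree one of a rational function field over $\kk$ is generated by one element \cite{Ig}. So the function field of $X$ is $\kk(f/g)$, where $f$ and $g$ are coprime forms of some degree $d\ge1$. A basis of $W$ is then proportional to $\beta_0(f,g),\dots,\beta_n(f,g)$, where the $\beta_i$ are binary forms of some degree $c$ with no common factor. The polynomials $\beta_i(f,g)$ have no common factor, because they generate an ideal containing powers of $f$ and $g$. Hence $cd\le n$. The $\beta_i$ are linearly independent, so $c\ge n$. We conclude that $c=n$, $d=1$, and $W=\Sym_nL$, where $L$ is spanned by $f$ and $g$.
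\end{proof}

\begin{proposition}\label{general}
If $n\ge3$, then a general element of $D_{2n}$ has the following properties.
\begin{enumerate}[\rm(a)]
\item The map $p$ is an isomorphism, and $\la-,-\ra$ is nondegenerate on $D_n^x$ for some nonzero $x\in U$.
\item There is no isotropic curve.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The condition is open, so one example suffices. Take $\binom{n+2}2$ general points of the plane $x=0$ and $\binom{n+2}3$ general points off this plane. Let $\Phi_{2n}$ be the sum of the corresponding elements $a^{(2n)}$. Evaluation at all of the points is an isomorphism on $P_n$. Evaluation at the points off the plane is an isomorphism on $xP_{n-1}$. Hence the form $\Phi_{2n}(fg)$ is nondegenerate on $P_n$ and on $xP_{n-1}$. It is therefore nondegenerate on the orthogonal complement of $xP_{n-1}$, which $p$ carries isometrically onto $D_n^x$.

(b) Put $N=\dim D_{2n}$. Let $\Omega$ be the set of $\Theta\in D_{2n}$ for which $p$ is an isomorphism and which do not vanish on $\Sym_{2n}L$ for any two-dimensional $L\subset U$. The subspaces $L$ form a projective variety of dimension $4$, and each imposes $2n+1>4$ conditions. So $\Omega$ is open and dense.

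Let $\mathcal X\subset\Omega\times(\PP^3)^{n+1}$ consist of all $(\Theta,a_0,\dots,a_n)$ such that the points $a_i$ are distinct and
$$\la a_i^{(n)},a_j^{(n)}\ra=0\qquad\text{for all $i$ and $j$},$$
where the form is built from $\Theta$. Fix a point of $\mathcal X$, and put $w_i=p^{-1}a_i^{(n)}$. Any $n+1$ distinct points impose independent conditions on $P_n$, so the $w_i$ span a space $W$ of dimension $n+1$. Since $\Theta(W^2)=0$ and $\Theta\in\Omega$, Lemma~\ref{square} gives $\dim W^2\ge2n+3$.

Hold the points fixed. The differential of $\la a_i^{(n)},a_j^{(n)}\ra$, as a function of $\Theta$, is $\Theta'\mapsto-\Theta'(w_iw_j)$. Thus the fibers of $\mathcal X\to(\PP^3)^{n+1}$ have tangent spaces of dimension at most $N-(2n+3)$. It follows that
$$\dim\mathcal X\le 3(n+1)+N-(2n+3)=N+n.$$
If $\Theta$ has an isotropic curve, then the fiber of $\mathcal X$ over $\Theta$ has dimension at least $n+1$. Such $\Theta$ therefore lie in a closed set of dimension at most $N-1$.
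\end{proof}

\section{The multiplicity of $R/J$.}

This section contains the proof of one theorem.

\begin{theorem}\label{bound}
Assume Data~{\rm\ref{even}} and~{\rm\ref{dbl}}, and assume that $\Phi_{2n}$ has properties {\rm(a)} and {\rm(b)} of Proposition~{\rm\ref{general}}. Then some $x\in U$ is regular on $B$ and satisfies
$$4\,\ell(B/xB)<\binom{2n+3}3.$$
\end{theorem}

\begin{proof}
Choose $x\in U$ so that
\begin{enumerate}[\rm(i)]
\item $x$ does not vanish at any zero of $\fa$ in $\PP^3$,
\item $\la-,-\ra$ is nondegenerate on $D_n^x$, and
\item the map $x:\Xi\to D_n$ has the largest rank which occurs for an element of $U$.
\end{enumerate}
Each of these conditions holds on a nonempty open subset of $U$; for (i) we use Observation~\ref{finite}. Put $\bar P=P/xP$, $\bar B=B/xB$, and $\bar\fa=\fa\bar P$.

The associated graded ring of $\bar B$ is a quotient of $\bar P/\bar\fa$, which has finite length by (i). Hence $x$ is regular on $B$. Put $e=\ell(\bar B)$. Observation~\ref{elem} gives
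\begin{equation}\label{top}
I\bar B=\m^{n+1}\bar B\qquad\text{and}\qquad \ell(\bar B/\m^{n+1}\bar B)=\tbinom{n+3}3 .
\end{equation}
The inequality $4\binom{n+3}3<\binom{2n+3}3$ is equivalent to $2n^2-2n-9>0$, which holds for $n\ge3$. So we may assume that $I\bar B\ne0$.

\medskip\noindent\emph{Step 1. An isotropic subspace.}
Put $\Xi^x=\Xi\cap D_{n+1}^x$. Let $V\subset D_n^x$ be the span of all $y\xi$ with $y\in U$ and $\xi\in\Xi^x$.

If some $y\xi$ were not in $x\Xi$, then $x+\lambda y$ would have larger rank on $\Xi$ than $x$ has, for general $\lambda\in\kk$. Thus $V\subset x\Xi$ by (iii). On the other hand, Proposition~\ref{commute} gives $\la x\eta,y\xi\ra=\la y\eta,x\xi\ra=0$ for all $\eta\in\Xi$. Hence $\la V,V\ra=0$, and (ii) yields
\begin{equation}\label{half}
\dim V\le\tfrac12\tbinom{n+2}2 .
\end{equation}

\medskip\noindent\emph{Step 2. The Hilbert function of $\bar B$.}
Let $\mathfrak b\subset\bar P$ be the ideal generated by the annihilator of $V$ in $\bar P_n$. Let $i\ge n+1$. If $\eta\in D_i^x$ vanishes on $\bar\fa_i$, then $P_{i-n-1}\eta\subset\Xi^x$. Therefore $P_{i-n}\eta\subset V$, and $\eta$ vanishes on $\mathfrak b_i$. Thus $\mathfrak b_i\subset\bar\fa_i$.

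The ratio $\dim(\bar P/\mathfrak b)_i\big/\binom{i+2}2$ is a nonincreasing function of $i$. To see this, replace $\mathfrak b$ by a monomial initial ideal. Let each monomial of degree $i+1$ outside the ideal give weight $c$ to its quotient by a variable which occurs in it with exponent $c\ge 1$. Each such monomial gives out weight $i+1$, and each monomial of degree $i$ receives weight at most $i+3$. So
$$(i+1)\dim(\bar P/\mathfrak b)_{i+1}\le(i+3)\dim(\bar P/\mathfrak b)_i,$$
as required. Since $\dim(\bar P/\mathfrak b)_n=\dim V$, it follows from (\ref{half}) that
\begin{equation}\label{hilb}
\dim\big(\m^i\bar B/\m^{i+1}\bar B\big)\le\tfrac12\tbinom{i+2}2\qquad\text{for }i\ge n+1.
\end{equation}

\medskip\noindent\emph{Step 3. The self-duality of $I\bar B$.}
Define $G:R\to\kk$ by $G(f)=\rho(f/x)$. Then $G(J)=0$ and $G(xf)=\Phi(f)$. Also, $G$ vanishes on a power of $\m$, since $x\omega$ has finite colength in $B$. By Lemma~\ref{rho}(a),
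\begin{equation}\label{rad}
\text{if $u\in R$ and $G(uI)=0$, then $u$ maps to zero in $\bar B$.}
\end{equation}
Since $I\bar B\neq0$, we have $G(I^2)\ne0$. Let $\sigma$ be the largest integer with $G(\m^\sigma)\ne0$. Then $\sigma\ge2n+2$.

If $u\in\m^{\sigma-2n-1}I$, then $uI\subset\m^{\sigma+1}$. So (\ref{rad}) and (\ref{top}) give
\begin{equation}\label{loewy}
\m^{\sigma-n}\bar B=0.
\end{equation}

Let $\Gamma\in D_\sigma$ be the restriction of $G$ to $P_\sigma$. It is nonzero. We have $x\Gamma=0$, because $\Phi$ vanishes on $P_{\sigma-1}$. We have $\fa\Gamma=0$, because $G$ vanishes on $J$ and on $\m^{\sigma+1}$. Hence $P_{\sigma-n-1}\Gamma\subset\Xi^x$ and $P_{\sigma-n}\Gamma\subset V$. The Hilbert function of $P/\ann\Gamma$ is symmetric, so
\begin{equation}\label{upper}
\dim P_n\Gamma=\dim P_{\sigma-n}\Gamma\le\tfrac12\tbinom{n+2}2 .
\end{equation}

\medskip\noindent\emph{Step 4. A bound for $\sigma$.}
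We compare $\Gamma$ with a complete intersection, much as in \cite{RS}. By (i), the space $\bar\fa_{n+1}$ contains a regular sequence $f_1,f_2,f_3$. The ring $C=\bar P/(f_1,f_2,f_3)$ has socle degree $3n$. Let $\Theta\in D_{3n}^x$ be its Macaulay inverse system. Then $\Gamma=g\Theta$ for a form $g\in\bar P$ of degree
$$\gamma=3n-\sigma\le n-2,$$
and $P_n\Gamma\cong(gC)_{n+\gamma}$. If $\gamma=0$, then this space has dimension $\binom{n+2}2$, contrary to (\ref{upper}). So $\gamma\ge1$.

After a general linear change of $f_1,f_2,f_3$, the sequence $f_1,f_2,g$ is also regular. Let $H$ be the Hilbert function of $\bar P/(f_1,f_2)$. The ring $C/gC$ is a quotient of $\bar P/(f_1,f_2,g)$. Therefore
\begin{align*}
\dim(gC)_{n+\gamma}&\ge\big(H(n+\gamma)-H(\gamma-1)\big)-\big(H(n+\gamma)-H(n)\big)\\
&=\tbinom{n+2}2-\tbinom{\gamma+1}2 .
\end{align*}
Combine this with (\ref{upper}) to obtain $2\gamma(\gamma+1)\ge(n+1)(n+2)$. Since
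$$2(0.7n+0.5)(0.7n+1.5)<(n+1)(n+2),$$
we have $\gamma>0.7n+0.5$. As $\gamma\le n-2$, it follows that $n\ge9$.

\medskip\noindent\emph{Step 5. The count.}
Note that $\sigma-n=2n-\gamma$. Statements (\ref{top}), (\ref{hilb}), and (\ref{loewy}) give
$$e\le\tbinom{n+3}3+\tfrac12\sum_{i=n+1}^{2n-\gamma-1}\tbinom{i+2}2=\tfrac12\Big(\tbinom{n+3}3+\tbinom{2n-\gamma+2}3\Big).$$
By Step 4, $2n-\gamma+1<0.65(2n+1)$ and $n+2<0.58(2n+1)$. Use $6\binom{a+1}3<a^3$ to conclude that
$$24e<2(0.58^3+0.65^3)(2n+1)^3<(2n+1)^3<6\tbinom{2n+3}3.\qedhere$$
\end{proof}

\section{The proof of Theorem~\ref{main}.}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Let $\mathcal O$ be a nonempty open subset of $D_{2n}$ on which Proposition~\ref{general} holds. Remove from it the finitely many varieties $\Sigma_{2n,e}$ with $4e<\binom{2n+3}3=\dim D_{2n}$. These are proper closed subsets by \ref{secant}, so $\mathcal O$ remains open and nonempty.

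Suppose that $\Phi_{2n}\in\mathcal O$ and that $\ann\Phi$ is a doubling. Theorem~\ref{bound} and Lemma~\ref{limit} place $\Phi_{2n}$ in one of the removed varieties. This is a contradiction.
\end{proof}

\begin{corollary}\label{deform}
Let $\Phi$ be as in Theorem~{\rm\ref{main}}. Let $I'$ be an ideal of $R'=R[[t_1,\dots,t_r]]$ such that $t_1,\dots,t_r$ is regular on $R'/I'$ and $R'/(I',t_1,\dots,t_r)\cong R/\ann\Phi$. Then $I'$ is not a doubling.
\end{corollary}

\begin{proof}
Suppose that $I'$ is a doubling of $J'$. We choose $t_i'\in t_i+I'^2$, one at a time, so that $t_1',\dots,t_r'$ is regular on $R'/J'$. Prime avoidance permits this: for reasons of dimension, no associated prime of $R'/(J',t_1',\dots,t_{i-1}')$ contains $I'$.

The new sequence is also regular on $R'/I'$. So the exact sequence
$$0\to\omega_{R'/J'}\to R'/J'\to R'/I'\to0$$
stays exact modulo $t_1',\dots,t_r'$, and its first term becomes the canonical module of its second. The ring $R'/(t_1',\dots,t_r')$ is a power series ring in four variables. Any two presentations of $R/\ann\Phi$ as a quotient of such a ring are isomorphic. Thus $\ann\Phi$ is a doubling, contrary to Theorem~\ref{main}.
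\end{proof}

\section{The case when $J$ is homogeneous.}

In this section $\kk$ has characteristic zero, and $H_M$ is the Hilbert function of $M$. Let $\mathfrak A=P/I$ be graded Artinian Gorenstein of socle degree $s$. Suppose that $I$ is a homogeneous doubling of $J$, and let $e$ be the multiplicity of $B=P/J$.

The module $\mathfrak A$ embeds in $H^1_\m(I/J)$. Comparison of the socle degrees shows that $I/J\cong\omega_B(-s)$. Hence $H_{\mathfrak A}(j)=H_B(j)+H_B(s-j)-e$ for all $j$. In particular,
\setcounter{theorem}{0}\refstepcounter{theorem}
\begin{equation}\label{egraded}
\text{if $I_j=0$ for some $j\ge0$, then}\quad e=H_B(s-j)\le\tbinom{s-j+3}3 .
\end{equation}
\setcounter{theorem}{0}

The following result combines the method of \cite{Bo,IK} with the Alexander--Hirschowitz theorem.

\begin{proposition}\label{graded}
Let $s\ge2$ and let $\Phi$ be a general element of $D_s$. Then $\ann_P\Phi$ is a homogeneous doubling if and only if $s\in\{2,3,4,5,7,9\}$.
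\end{proposition}

\begin{proof}
Put $c=\lceil s/2\rceil$. A general $\Phi$ is not annihilated by any nonzero form of degree $s-c$. If $\ann\Phi$ is a homogeneous doubling, then (\ref{egraded}) and Lemma~\ref{limit} give $4\binom{c+3}3\ge\binom{s+3}3$. This fails for even $s\ge6$ and for odd $s\ge11$.

For $s=2,3,4,5,7,9$, a general $\Phi$ is $a_1^{(s)}+\dots+a_e^{(s)}$, with $e=4,5,10,14,30,55$ respectively \cite{AH}. The points may be taken to be general. In each case $e\le\binom{c+3}3$, so their coordinate ring $B\subset\kk^e[t,t^{-1}]$ satisfies $B_j=\kk^et^j$ for $j\ge c$.

Pair two elements of $\kk^e[t,t^{-1}]$ by summing the coordinates of the coefficient of $t^s$ in their product. The orthogonal complement $B^\perp$ is the graded dual of $H^1_\m(B)$, up to a shift, so it is a canonical module. Its components vanish in degrees at most $s-c$. Therefore $B^\perp\subset B$, and $B/B^\perp=P/\ann\Phi$.
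\end{proof}

One may hope to obtain a doubling by substituting other elements for the variables. The next theorem excludes this for homogeneous substitutions of one degree. Its proof is a version of Terracini's lemma.

\begin{theorem}\label{subst}
Let $s\ge23$. Let $x_1,\dots,x_4$ be a basis of $U$, and assume that the values of $\Phi\in D_s$ on the monomials of degree $s$ are algebraically independent over $\mathbb Q$. Let $f_1,\dots,f_4$ be any regular sequence of forms of a common degree $d\ge1$ in $P'=\kk[u_1,\dots,u_4]$. Let $I'$ be the extension of $I=\ann_P\Phi$ along the map $x_i\mapsto f_i$. Then $I'$ is not a homogeneous doubling.
\end{theorem}

\begin{proof}
The algebra $\mathfrak A'=P'/I'$ is Gorenstein of socle degree $s'=(s+4)d-4$. Suppose that $I'$ is a homogeneous doubling of $J$, and let $e$ be the multiplicity of $P'/J$. Put $n=\lfloor s/2\rfloor$. The ideal $I'$ is zero in degree $(n+1)d-1$, so (\ref{egraded}) gives
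$$e\le\tbinom{(s+3-n)d}3 .$$
Let $J^{(2)}$ be the saturation of $J^2$. The ring $P'/J^{(2)}$ is Cohen--Macaulay of dimension one. Its multiplicity is $4e$ by \ref{secant}(b). With $j=(s+1)d-1$, we obtain
\begin{equation}\label{many}
\dim J^{(2)}_j\ge\tbinom{(s+1)d+2}3-4\tbinom{(s+3-n)d}3 .
\end{equation}

Choose monomials $\mu_\lambda$ which form a basis of $P'$ over $P$. Each $v\in I'_j$ is uniquely $\sum_\lambda g_\lambda(f)\mu_\lambda$, where each $g_\lambda\in I$ is zero or a form of degree at most $s$. Define
$$\partial_iv=\sum_\lambda\frac{\partial g_\lambda}{\partial x_i}(f)\,\mu_\lambda\in P'_{j-d}.$$
We claim that if $v\in J^{(2)}_j$ and all four elements $\partial_iv$ lie in $I'$, then $v=0$.

Let $\delta$ be any derivation of the field $\kk$, acting on the coefficients of polynomials. There is an element $h$, regular on $P'/J$, with $hv\in J^2$. Since $v\in J$, the product rule gives $\delta v\in J\subset I'$. But
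$$\delta v=\sum_\lambda(\delta g_\lambda)(f)\,\mu_\lambda+\sum_i\delta(f_i)\,\partial_iv .$$
Hence $\delta g_\lambda\in I$ for all $\lambda$.

For each monomial $M$ of degree $s$, there is a derivation $\delta$ of $\kk$ which sends $\Phi(M)$ to $1$ and sends the other values of $\Phi$ on monomials to $0$. Let $M'$ be a monomial of degree $s-\deg g_\lambda$. Apply $\delta$ to the equation $\Phi(M'g_\lambda)=0$. Since $\Phi(M'\delta g_\lambda)=0$, the coefficient of $M$ in $M'g_\lambda$ is zero. This holds for every $M$, so $g_\lambda=0$. The claim is proved.

Thus $J^{(2)}_j$ embeds in $(\mathfrak A'_{j-d})^4$. By symmetry, $\dim\mathfrak A'_{j-d}=\dim\mathfrak A'_{4d-3}\le\binom{4d}3$. Now (\ref{many}) implies
$$(s+1)^3<4(s+3-n)^3+256\le\tfrac12(s+7)^3+256.$$
This is false for $s\ge23$.
\end{proof}

\section{The case of submaximal minors.}

The characteristic of $\kk$ is again arbitrary.

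\begin{theorem}\label{minors}
Let $X=(x_{ij})$ be an $m\times m$ matrix of indeterminates, with $m\ge3$. Let $S$ be the localization of $\kk[X]$ at the origin, or its completion. Then the grade four Gorenstein ideal $I=I_{m-1}(X)$ of $S$ is not a doubling.
\end{theorem}

\begin{proof}
The minimal resolution $(F,d)$ of $S/I$ has ranks $1,m^2,2m^2-2,m^2,1$. The entries of $d_1$ and $d_4$ are the cofactors $C_{ij}$, and the entries of $d_2$ and $d_3$ are linear forms \cite{GN}. The linear syzygies of the cofactors are spanned by
\begin{equation}\label{syz}
\sum_jx_{ij}C_{i'j}\quad(i\ne i'),\qquad \sum_ix_{ij}C_{ij'}\quad(j\ne j'),\qquad\sum_{i,j}(\alpha_i+\beta_j)x_{ij}C_{ij},
\end{equation}
where $\alpha_i,\beta_j\in\kk$ and $\sum\alpha_i+\sum\beta_j=0$.

Suppose that $I$ is a doubling of $J$. Let $(G,g)$ be the minimal resolution of $S/J$, with ranks $1,b_1,b_2,t$, and let $c:G\to F$ lift the identity of $S$. The Betti numbers of $I/J$ are $t,b_2,b_1,1$. Let $r_i$ be the rank of $\Tor_i(I/J,\kk)\to\Tor_i(S/J,\kk)$. Then $r_0=0$, and the long exact sequence of $\Tor$ gives $r_3=0$ and
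$$m^2=b_1-r_1+t=t+b_1-r_2,\qquad 2m^2-2=2b_2-r_1-r_2.$$
It follows that $c_1\otimes\kk$, $c_2\otimes\kk$, and $c_3\otimes\kk$ have ranks $m^2-t$, $m^2-1$, and $t$.

We first show that $t\le m^2/4$. Let $W$ be the space of components in degree $m-1$ of elements of $J$. It has codimension $t$ in the span of the cofactors. The linear part of the equation $d_2c_2=c_1g_2$ shows that $W$ has at least $m^2-1$ independent linear syzygies. This is a closed condition on $W$, and it is stable under $\operatorname{GL}_m\times\operatorname{GL}_m$. By the Borel fixed point theorem, it is satisfied by a space $W'$ spanned by the cofactors whose positions lie outside a Young diagram with $t$ boxes. Say that the diagram has $a$ rows and $b$ columns.

The linear syzygies of $W'$ decompose according to weight. The first two families in (\ref{syz}) contribute $(m-a)(m-1)$ and $(m-b)(m-1)$ of them. In the third family we need $\alpha_i+\beta_j=0$ on the diagram. After adding a constant to every $\alpha_i$ and subtracting it from every $\beta_j$, this means that $\alpha_i=0$ for $i\le a$ and $\beta_j=0$ for $j\le b$. That leaves a space of dimension $\max\{2m-a-b-1,0\}$. The total is $\max\{m(2m-a-b)-1,0\}$, and it is at least $m^2-1$. Therefore $a+b\le m$ and $t\le ab\le m^2/4$.

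We next show that $t\ge\binom m2$. The kernel of $d_3$ is generated by a vector with linearly independent entries. So $d_3$ is injective on the submodule spanned by any proper subspace of $F_3\otimes\kk$. As $t<m^2$, the linear part of $d_3c_3$ has rank $t$. Since $d_3c_3=c_2g_3$, the ideal $I_t(g_3)$ contains an element of order $t$. Also, $J$ contains an element of order $m-1$, because $W\neq0$.

The first structure theorem of \cite{BE74}, applied to a resolution of length three of an ideal of grade at least two, says that $I_{b_1-1}(g_2)=J\cdot I_t(g_3)$. The entries of $g_2$ are not units, so $b_1-1\le t+m-1$. Since $b_1\ge m^2-t$, we obtain $2t\ge m^2-m$.

The two bounds are incompatible when $m\ge3$.
\end{proof}

For $m=3$ this ideal has nine generators. In characteristic zero, its reductions by linear systems of parameters have Hilbert function $(1,4,1)$ and are doublings, by the construction in Proposition~\ref{graded}. So an obstruction to doubling can disappear in an Artinian reduction. Theorem~\ref{main} shows that passing to Artinian rings does not remove the obstruction in general.

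\end{document}
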